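\documentclass[a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{booktabs}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ADV}{\textsc{Adv}}
\newcommand{\MIX}{\textsc{Mix-R}}
\newcommand{\SCAN}{\textsc{Scan}}
\newcommand{\SHADOW}{\textsc{Shadow}}
\newcommand{\GOPT}{\mathcal{G}_{\mathrm{OPT}}}
\newcommand{\E}{\mathbb{E}}

\title{Randomized Buffer Management with Bounded Delay:\\
Ratio $1.39$ against Oblivious and $1.56$ against Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give two randomized algorithms for \emph{buffer management with bounded
delay} whose competitive ratios on general instances are below
$e/(e-1)\approx1.582$. The first is $1089/784$-competitive, where
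$1089/784<1.39$, against an oblivious adversary. The second is
$1.56$-competitive against an adaptive adversary, and so improves the general
bound for Je\.z's algorithm {\MIX} in the same model. If packets may be
transmitted fractionally, a deterministic variant of the first algorithm has
ratio $e/2\approx1.359$.

All three algorithms use only the relative order of deadlines. They owe the
improvement to keeping information about packets already transmitted.
\end{abstract}

\section{Introduction}

\emph{Buffer management with bounded delay}, due to Kesselman et
al.~\cite{kesselman}, describes a switch that forwards packets over one link.
Time proceeds in steps, and each step starts with the arrival of a set of
packets. Every packet has a positive weight and a deadline. The switch then
transmits at most one packet, and the packets whose deadline has come expire.
The objective is to maximize the \emph{gain}, the total weight transmitted.
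In scheduling terms, this is weighted throughput maximization for unit jobs on
one machine. The problem is online: future arrivals are unknown.

\subsection{Competitive Analysis}

We use two of the adversary models of Ben-David et al.~\cite{bendavid}.
An \emph{oblivious} adversary fixes a finite instance beforehand. An algorithm
is $R$-competitive against it if its expected gain is always at least
$\GOPT/R$, where $\GOPT$ is the optimum offline gain.

An \emph{adaptive} (that is, adaptive-online) adversary {\ADV} sees the
algorithm's past transmissions when it injects packets, but must build its own
schedule online. In each step it picks its packet without seeing the
algorithm's random choice for that step. Here $R$-competitiveness means that
the expected gain of {\ADV} is at most $R$ times that of the algorithm. None of
our bounds needs an additive constant.

\subsection{Basic Definitions}

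The weight of packet $j$ is $w_j$. A packet is \emph{alive} from its arrival to
its expiration, whether or not it has been transmitted. It is \emph{pending}
for a player if it is alive and that player has not transmitted it. We write
$i\prec j$ if $i$ has the earlier deadline, breaking ties by order of arrival.
An instance is \emph{$s$-bounded} if no packet is alive for more than $s$ steps.
An algorithm is \emph{memoryless} if it looks only at its pending packets.
We write $x^+=\max\{x,0\}$, and $[\cdot]$ is the indicator of a condition.

\subsection{Previous and Related Work, Restricted Variants}

The optimal deterministic ratio is the golden ratio $1.618$; the upper bound is
due to Vesel\'y et al.~\cite{vesely}. Chin et al.~\cite{chin} gave a randomized
algorithm with ratio $e/(e-1)$ against an oblivious adversary, and this bound
was later extended to the adaptive one~\cite{bcj}. To our knowledge it remains
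the best published bound in both models; see~\cite{genalti} for a recent
summary. The published lower bounds are $5/4$ for the oblivious
adversary~\cite{chinfung} and $4/3$ for the adaptive one~\cite{bcj}.

\paragraph{Restricted Sequences}
The work closest to ours is that of Je\.z~\cite{jez}. His memoryless algorithm
{\MIX} has ratio $1/(1-(1-1/N)^N)$ against an adaptive adversary, where $N$ is
the largest number of packets it randomizes over in a step. On $s$-bounded
instances $N\le s$, and on general ones the bound is $e/(e-1)$. Both randomized
lower bounds are tight for $2$-bounded instances~\cite{chin,bcj}. For agreeable
deadlines, ratio $4/3$ is known against an oblivious
adversary~\cite{agreeable}.

\paragraph{Fractional Schedules}
With time-sharing, a step may be divided among several packets, and a fraction
of a packet earns the same fraction of its weight. Chin and
Fung~\cite{chinfung} proved an upper bound of $e/(e-1)$ and a lower bound of
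$5/4$ in this model.

\paragraph{Generalization: \emph{Collecting Items}}
In this problem of Bienkowski et al.~\cite{items}, the algorithm knows the
order in which packets will expire, but not the times. No memoryless algorithm
beats $e/(e-1)$ there against an adaptive adversary~\cite{items,jez}.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & (rand.) adaptive & (rand.) oblivious & fractional\\
\midrule
previous upper & $1.582$~\cite{bcj,jez} & $1.582$~\cite{chin}
  & $1.582$~\cite{chinfung}\\
new upper & $\mathbf{1.56}$ & $\mathbf{1.39}$ & $\mathbf{1.36}$\\
lower & $1.333$~\cite{bcj} & $1.25$~\cite{chinfung} & $1.25$~\cite{chinfung}\\
\bottomrule
\end{tabular}
\caption{Competitive ratios on general instances, with our bounds in bold.}
\label{tbl:results}
\end{table}

\subsection{Our Contribution}

Our results are listed in Table~\ref{tbl:results}. The first is the algorithm
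{\SCAN} for the oblivious model (Theorem~\ref{thm:scan}). For each packet it
keeps an upper bound on the probability that the packet is still untransmitted.
In each step it lowers these bounds just enough to pay for the growth of the
optimum, and then realizes the new bounds by a randomized scan. The same
planning rule gives ratio $e/2$ for fractional schedules
(Theorem~\ref{thm:frac}).

The second is the algorithm {\SHADOW} for the adaptive model
(Theorem~\ref{thm:shadow}). It adds one kind of move to those of {\MIX}, in
which a single pending packet is made to account for two packets of the
adversary.

We borrow several ideas. Bounding the survival probability of every set of
packets by a product, and maintaining the bound by convexity, follows the
multi-way online correlated selection of Gao et al.~\cite{gao}, though our
selection rule is different. The analysis of {\SHADOW} extends that of
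{\MIX}~\cite{jez}, which rests on the technique of modifying the adversary's
buffer due to Li et al.~\cite{li}. Virtual packets standing for the adversary's
packets also appear in~\cite{vesely}.

\section{General Upper Bound: Oblivious Adversary}

\subsection{Analysis technique}

We first bound the optimum by a sum that can be computed online. Every alive
packet $j$ has a \emph{residual} $b_j$, initially $w_j$. In a given step, after
the arrivals, let $B$ be the largest residual of an alive packet, and let
\[
 b_j^-=\min\bigl\{b_j,\ \max\{b_i : i \text{ alive},\ i\prec j\}\bigr\},
\]
where $\max\emptyset=0$. Call $j$ a \emph{record} if $b_j^-<b_j$. The intervals
$(b_j^-,b_j]$ of the records partition $(0,B]$. At the end of the step each
$b_j$ is replaced by $b_j^-$. Residuals depend on the instance only. Let $B_t$
be the value of $B$ in step $t$.

\begin{fact}\label{fact:opt}
$\GOPT\le\sum_t B_t$.
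\end{fact}
\begin{proof}
Fix $\theta\ge0$ and consider the set of alive packets with $b_j>\theta$.
A packet enters it on arrival if $w_j>\theta$. The update at the end of a step
removes exactly its $\prec$-first element, if it has one. So this set is the
buffer of the earliest-deadline-first rule run on the packets heavier than
$\theta$, and that rule transmits in step $t$ exactly when $B_t>\theta$.
By the standard exchange argument, the rule maximizes the number of transmitted
unit packets. Hence no schedule contains more than $|\{t:B_t>\theta\}|$ packets
heavier than $\theta$. Integrating over $\theta$ gives the claim.
\end{proof}

\subsection{The Algorithm}

Let
\[
 \kappa=\frac5{14},\qquad R=\Bigl(1+\frac\kappa2\Bigr)^2=\frac{1089}{784},\qquad
 \varphi(x)=1+\kappa(1-x),\qquad f(x)=x\varphi(x).
\]
The function $f$ is an increasing concave bijection of $[0,1]$, and
$f'\le1+\kappa<R$.

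Besides the residual, {\SCAN} keeps for each packet a number $a_j\in(0,1]$,
initially~$1$. For a \emph{cutoff} $y\in[0,B]$ and each record $j$ with $b_j>y$,
define $a_j'$ by
\begin{equation}\label{eq:plan}
 f(a_j')=f(a_j)\cdot\frac{\max\{y,b_j^-\}}{b_j}.
\end{equation}
The \emph{planned gain} is the following sum over these records:
\[
 \Gamma(y)=\sum_j\frac{b_j}{f(a_j)}\,(a_j-a_j').
\]

\begin{algorithm}[H]
\caption{{\SCAN} (single step)}
\begin{algorithmic}[1]
\State if $B=0$, end the step
\State choose $y$ with $\Gamma(y)=B/R$
\State list the records with $b_j>y$ as $1,\dots,n$, by nondecreasing
  $m_i=(a_i+a_i')/2$
\State $c_1\gets1$
\For{$i=1,\dots,n$}
 \State $\lambda_i\gets1-a_i'/a_i$, \quad $\mu_i\gets\lambda_i/c_i$
 \State $c_{i+1}\gets c_i\cdot\min\{(1-\mu_i)^{a_i},\ (1-\mu_i)/(1-\lambda_i)\}$
   \label{line:c}
\EndFor
\State mark each listed packet $i$ independently with probability $\mu_i$
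\State \textbf{transmit} the first listed packet that is marked and pending, if any
\State set $a_i\gets a_i'$ for the listed packets, and $b_j\gets b_j^-$ for all
  alive packets
\end{algorithmic}
\end{algorithm}

All numbers computed by {\SCAN} are determined by the instance. Only the marks,
and hence the pending packets, are random. We begin by showing that the
algorithm is well defined.

\begin{fact}\label{fact:plan}
If $B>0$, a cutoff $y\in(0,B)$ with $\Gamma(y)=B/R$ exists, and $0<a_i'<a_i$ for
all listed packets. Moreover, $b_j\le w_jf(a_j)$ at all times.
\end{fact}
\begin{proof}
The function $\Gamma$ is continuous and $\Gamma(B)=0$. As $f'\le1+\kappa$,
we have $\Gamma(0)\ge\sum_j(b_j-b_j^-)/(1+\kappa)>B/R$. So $y$ exists, and
$0<a_i'<a_i$ follows from~\eqref{eq:plan}. The quotient $b_j/f(a_j)$ starts at
$w_j$, and by~\eqref{eq:plan} it never increases.
\end{proof}

To show that the $\mu_i$ are probabilities, we use the potential
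\[
 G_m(c)=c\cdot\min\{\varphi(c),\ R/\varphi(m)\}\qquad(m,c\in[0,1]).
\]
It is nondecreasing in $m$, and $G_m(1)=1$. The next inequality is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:key}
Let $a,c,\mu\in(0,1]$ with $c\mu<1$. Put $a'=a(1-c\mu)$ and
$c'=c\cdot\min\{(1-\mu)^a,(1-\mu)/(1-c\mu)\}$. Then for every $m\in[a',a]$,
\[
 f(a)\,G_m(c)\le R\,(a-a')+f(a')\,G_m(c').
\]
\end{lemma}

\begin{lemma}\label{lem:feasible}
In every step, $\lambda_i\le c_i$ for $i=1,\dots,n$.
\end{lemma}
\begin{proof}
Put $r_i=f(a_i')/f(a_i)\in(0,1)$ and $s_i=1/f'(m_i)$. Since $f$ is quadratic,
$(a_i-a_i')/f(a_i)=s_i(1-r_i)$. Since $f$ is concave, $s_1\le\dots\le s_n$.

The listed packets are the records with the largest residuals.
By~\eqref{eq:plan}, therefore, $b_i=B\prod_{l:\,b_l>b_i}r_l$, and
\begin{equation}\label{eq:sort}
 \frac1R=\frac{\Gamma(y)}B=\sum_{i=1}^n s_i(1-r_i)\prod_{l:\,b_l>b_i}r_l
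 \ \ge\ \sum_{i=1}^n s_i(1-r_i)\prod_{l<i}r_l .
\end{equation}
To see the inequality, note that both sums have the same form, taken in two
different orders of the packets. If $i$ immediately precedes $l$ in some order,
exchanging them lowers the sum by a positive multiple of
$(1-r_i)(1-r_l)(s_i-s_l)$. So the order of nondecreasing $s_i$ gives the
minimum.

Suppose that $p$ is the first index with $\lambda_p>c_p$. For $i<p$,
Lemma~\ref{lem:key} and $m_i\le m_{i+1}$ give
\[
 G_{m_i}(c_i)\le R\,s_i(1-r_i)+r_i\,G_{m_{i+1}}(c_{i+1}).
\]
For the index $p$, as $m_p\le a_p$,
\[
 G_{m_p}(c_p)\le\frac{Rc_p}{\varphi(a_p)}<\frac{R\lambda_p}{\varphi(a_p)}
 =R\,s_p(1-r_p).
\]
Chaining these inequalities yields
$1=G_{m_1}(1)<R\sum_{i\le p}s_i(1-r_i)\prod_{l<i}r_l$, which
contradicts~\eqref{eq:sort}.
\end{proof}

Let $X_j=1$ if {\SCAN} has not transmitted $j$ so far, and $X_j=0$ otherwise.
Before $j$ arrives we set $X_j=a_j=1$, and after it expires both stay fixed.

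\begin{lemma}\label{lem:product}
After every step, $\E\prod_{j\in J}X_j\le\prod_{j\in J}a_j$ for every set $J$
of packets.
\end{lemma}
\begin{proof}
The claim holds initially. Assume that it holds for all sets before a step,
and let $X$ and $a$ denote the values at that time. Fix $J$, and write $X_J$
and $a_J$ for the two products. Let $I$ be the set of listed packets in $J$,
and $K$ the set of the other listed packets. If $X_J=1$, the step transmits a
packet of $J$ with probability
\[
 p(X)=\sum_{i\in I}\mu_i\prod_{l\in I,\,l<i}(1-\mu_l)
      \prod_{l\in K,\,l<i}(1-\mu_l)^{X_l}.
\]
Here $\mu_l<1$ for $l<n$, because $c_{l+1}\ge\lambda_{l+1}>0$.

As a function on $[0,1]^K$, $1-p$ is concave and nondecreasing. It is thus
bounded above by its tangent plane $\alpha+\sum_{l\in K}\beta_lX_l$ at the
point $(a_l)_{l\in K}$, where $\beta_l\ge0$ and $\alpha\ge1-p(0)\ge0$.
The hypothesis for $J$ and for the sets $J\cup\{l\}$ gives
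\[
 \E\bigl[X_J(1-p(X))\bigr]\le a_J\Bigl(\alpha+\sum_{l\in K}\beta_la_l\Bigr)
 =a_J\,(1-p(a)).
\]
By line~\ref{line:c}, $(1-\mu_l)^{a_l}\ge c_{l+1}/c_l$ and
$1-\mu_l\ge(1-\lambda_l)c_{l+1}/c_l$. The quotients telescope, and
$\mu_ic_i=\lambda_i$, so
\[
 p(a)\ge\sum_{i\in I}\lambda_i\prod_{l\in I,\,l<i}(1-\lambda_l)
 =1-\prod_{i\in I}(1-\lambda_i).
\]
As $a_i(1-\lambda_i)=a_i'$, the claim holds after the step.
\end{proof}

\begin{theorem}\label{thm:scan}
{\SCAN} is $1089/784$-competitive against an oblivious adversary.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:product} for singletons, the expected gain is at least the
final value of $\sum_jw_j(1-a_j)$. By Fact~\ref{fact:plan}, step $t$ increases
this sum by $\sum_iw_i(a_i-a_i')\ge\Gamma(y)=B_t/R$. Fact~\ref{fact:opt}
completes the proof.
\end{proof}

\subsection{Rationale behind the plan: fractional schedules}

The role of $f$ is easiest to see when packets can be divided. Then $a_j$ is
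the fraction of $j$ that is left, and $c$ is the unused part of the step.
Transmitting lowers $a_j$ and $c$ at the same rate, and the plan fits into one
step provided that
\begin{equation}\label{eq:rate}
 f'(a)f(c)+f(a)f'(c)\le R\qquad\text{for all }a,c\in[0,1].
\end{equation}
As no rounding is needed, we can afford a better function than the quadratic.

\begin{theorem}\label{thm:frac}
There is a deterministic $e/2$-competitive algorithm for fractional schedules.
\end{theorem}
\begin{proof}
In this proof only, let $R=e/2$ and define $f$ by $f(1-t^2)=(1-t)e^t$ for
$t\in[0,1]$. Then $f'(1-t^2)=e^t/2$. For $a=1-t^2$ and $c=1-x^2$, the left side
of~\eqref{eq:rate} is $\frac12(2-t-x)e^{t+x}$. Its maximum is $e/2$, attained
at $t+x=1$.

Since $f'<R$ on $(0,1]$, Fact~\ref{fact:plan} holds with the same proof. In
each step, choose $y$ with $\Gamma(y)=B/R$, transmit the amount
$\delta_i=a_i-a_i'$ of every record with $b_i>y$, and update $a$ and $b$ as
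before. The gain is at least $B/R$. The fractional and integral offline optima
coincide, by integrality of the bipartite matching polytope. So by
Fact~\ref{fact:opt} it remains to show that $\sum_i\delta_i\le1$.

Number these records by decreasing residual. Put $r_i=f(a_i')/f(a_i)$,
$c_1=1$ and $c_{i+1}=c_i-\delta_i$. Suppose that $p$ is the first index with
$\delta_p>c_p$. For $i<p$, integrating~\eqref{eq:rate} along
$(a_i-\sigma,c_i-\sigma)$ for $0\le\sigma\le\delta_i$ gives
$f(c_i)\le R\delta_i/f(a_i)+r_if(c_{i+1})$. For $p$, integrating up to
$\sigma=c_p$ gives $f(c_p)\le Rc_p/f(a_p)<R\delta_p/f(a_p)$. As
$b_i=B\prod_{l<i}r_l$, chaining gives $1=f(1)<R\,\Gamma(y)/B=1$,
a contradiction.
\end{proof}

\section{General Upper Bound: Adaptive Adversary}

Lemma~\ref{lem:product} requires an instance that is independent of the random
choices, so we need a different algorithm here. Throughout this section,
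$\rho=1.56$ and $\gamma=0.575$.

\subsection{Analysis technique}

The analysis of {\MIX} keeps the adversary's buffer equal to the algorithm's.
We compare it instead with a set of \emph{shadows}. A shadow is a virtual
packet, with a weight and a deadline at which it expires. It is attached to a
packet pending for the algorithm, its \emph{host}. Each pending packet is of
one of two kinds.
\begin{itemize}
\item A \emph{plain} packet has one shadow, an exact copy of itself. Packets
are plain when they arrive.
\item A \emph{loaded} packet of weight $w$ has at most two shadows. Each has
weight $\gamma w$ and expires no later than the host.
\end{itemize}
Sort the shadows by deadline. In this section, a \emph{record} is a shadow
heavier than all preceding ones. Number the records $1,\dots,n$ in this order,
and let $b_1<\dots<b_n$ be their weights.

A \emph{cover} is an injective partial map $\pi$ from the packets pending for
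{\ADV} to the shadows, such that $\pi(x)$ expires no earlier than $x$. Its cost
is $\sum_x(w_x-w_{\pi(x)})^+$, with $w_{\pi(x)}=0$ if $x$ is unmapped. Our
potential $\Phi\ge0$ is the least cost of a cover. It is initially $0$.
Expirations do not increase it. Neither do arrivals, as a new packet can be
mapped to its own shadow.

\subsection{The Algorithm}

There are two kinds of moves. Each has a gain $g$, the weight it transmits,
and a \emph{charge} $C(j)$ for every record $j$.
\begin{description}
\item[$\mathrm{Send}(i)$.] Transmit the host of record $i$ and delete all
shadows of that host. Let $o$ be the weight of the host's other shadow, or $0$
if there is none. The charge is $C(j)=o+b_i\,[j<i]$.
\item[$\mathrm{Load}(i,l)$.] This move is available if records $i<l$ both have
plain hosts and $b_i\ge\gamma b_l$. Transmit the host of $i$. Lower the weights
of both shadows to $\gamma b_l$, and attach both to the host of $l$, which
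becomes loaded. The charge is $C(j)=(1-\gamma)b_l+(b_i-\gamma b_l)\,[j<i]$.
\end{description}

\begin{algorithm}[H]
\caption{{\SHADOW} (single step)}
\begin{algorithmic}[1]
\State if there are no shadows, end the step
\State find, by linear programming, a distribution over the moves such that
\Statex \qquad $b_j+\E[C(j)]\le\rho\,\E[g]$ for all $j=1,\dots,n$
\State perform a move drawn from this distribution
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lp}
The required distribution always exists.
\end{lemma}
\begin{proof}
Fix a distribution $q$ on the records, and put $F_i=\sum_{j<i}q_j$. Call
$\rho g-\sum_jq_jC(j)$ the \emph{value} of a move, and let $V$ be the largest
value. By the minimax theorem it suffices to show that $\sum_iq_ib_i\le V$.
Define
\[
 M(F)=\rho-F+\bigl(\gamma(1+F)-1\bigr)^+ .
\]
This function decreases on $[0,1]$. Its last term is positive only for
$F>17/23$ and is at most $0.15$. Also $M(1)=0.71$.

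If record $i$ has a plain host, $\mathrm{Send}(i)$ shows that
\begin{equation}\label{eq:plain}
 V\ge(\rho-F_i)\,b_i .
\end{equation}
We claim that every record $i$, except possibly the last one with a plain host,
satisfies
\begin{equation}\label{eq:M}
 V\ge M(F_i)\,b_i .
\end{equation}
\begin{description}
\item{Case~1:} the host of $i$ is loaded. Then $g=b_i/\gamma$ and $o\le b_i$
for $\mathrm{Send}(i)$, so its value is at least $(\rho/\gamma-1-F_i)b_i$.
This suffices, because $\rho/\gamma-1>1.71=\rho+0.15$.
\item{Case~2:} the hosts of $i$ and of some record $l>i$ are plain.
By~\eqref{eq:plain} we may assume that $F_i>17/23$. If $b_i\ge\gamma b_l$, the
value of $\mathrm{Load}(i,l)$ is
\[
 (\rho-F_i)b_i+\bigl(\gamma(1+F_i)-1\bigr)b_l\ge M(F_i)b_i .
\]
Otherwise~\eqref{eq:plain} for $l$ gives $V\ge0.56\,b_l>0.97\,b_i$, while
$M(F_i)<0.83$.
\end{description}

Let the exceptional record have $F_i=F$ and $q_i=x$, taking $F=x=0$ if there is
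none. Since $M$ decreases, \eqref{eq:plain} and~\eqref{eq:M} give
\begin{equation}\label{eq:two}
 \frac1V\sum_iq_ib_i\le\int_0^1\frac{d\sigma}{M(\sigma)}
 +\int_0^x\Bigl(\frac1{\rho-F}-\frac1{M(F+\sigma)}\Bigr)d\sigma .
\end{equation}
With $M_0=\rho-17/23$, the first integral equals
\[
 \ln\frac{\rho}{M_0}+\frac{40}{17}\ln\frac{M_0}{0.71}<0.6421+0.3415=0.9836 .
\]
For the second, $F\le1-x$ implies that $\rho-F\ge0.56+x$ and that
$M(F+\sigma)-(\rho-F)\le(0.15-0.575x-0.425\sigma)^+$. So the second integral is
at most
\[
 \frac1{0.71\,(0.56+x)}\int_0^x(0.15-0.575x-0.425\sigma)^+\,d\sigma .
\]
For $x\ge0.15$ the integrand vanishes when $\sigma\ge0.15$, so this bound is
nonincreasing in $x$. For $x\le0.15$ it equals
$x(0.15-0.7875x)/(0.71(0.56+x))$. This is less than $0.016$, because
$0.7875x^2-0.13864x+0.0063616$ has a negative discriminant. Hence the right
side of~\eqref{eq:two} is less than $0.9996$.
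\end{proof}

\begin{theorem}\label{thm:shadow}
{\SHADOW} is $1.56$-competitive against an adaptive adversary.
\end{theorem}
\begin{proof}
Fix the history before the transmissions of a step, the choice of {\ADV}, and
a cheapest cover. The \emph{amortized gain} of {\ADV} is its gain plus the
change of $\Phi$. If there are no shadows, it is $0$. Otherwise we find a
record $j$, independent of the algorithm's move, such that the amortized gain
is at most $b_j+C(j)$.

First consider the adversary's transmission. Suppose it sends a packet $x$
mapped to a shadow $s$. Let $j$ be a record at least as heavy as $s$ that
expires no later than $s$. Remove $x$, and if another packet is mapped to $j$,
remap it to $s$. The gain plus the change of cost is at most
$w_s+(b_j-w_s)=b_j$. If {\ADV} sends an unmapped packet or nothing, take $j=1$
and unmap the packet mapped to it, if any. The same bound holds. In both cases
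nothing is now mapped to $j$.

Next we show that the algorithm's move raises the cost by at most $C(j)$.
\begin{description}
\item{Case~1:} $\mathrm{Send}(i)$. Unmapping the packets mapped to deleted
shadows costs at most $o+b_i$, which settles $j<i$. If $j=i$, the term $b_i$ is
not incurred. If $j>i$ and $j$ is not deleted, we avoid that term by remapping
from $i$ to $j$, which is heavier and expires no earlier. If $j>i$ and $j$ is
deleted, the whole cost is at most $b_i<b_j=o$.
\item{Case~2:} $\mathrm{Load}(i,l)$. Keeping the map costs at most
$(b_i-\gamma b_l)+(1-\gamma)b_l$, which settles $j<i$. If $j=i$, the first term
is not incurred. If $j>i$ and $j\ne l$, we avoid it by remapping from $i$ to
$j$. If $j=l$, only the first term is incurred, and it is less than
$(1-\gamma)b_l$.
\end{description}
So the expected amortized gain is at most $b_j+\E[C(j)]\le\rho\,\E[g]$. As
$\Phi$ starts at $0$ and is nonnegative, adding up the steps proves the
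theorem.
\end{proof}

\subsection{Implications for Restricted Variants and \emph{Collecting Items}}

On $s$-bounded instances, the bound $1/(1-(1-1/s)^s)$ of~\cite{jez} is at least
$27/19>1.42$ for $s\ge3$, and exceeds $1.56$ for $s\ge22$.
Theorem~\ref{thm:scan} thus improves it for every $s\ge3$ in the oblivious
model, and Theorem~\ref{thm:shadow} for every $s\ge22$ in the adaptive one.

Our algorithms and proofs only compare deadlines. Hence all three theorems
hold for \emph{Collecting Items}, provided that the algorithm sees the position
and the expiration of every alive item, including those it has collected. By
the memoryless lower bound of~\cite{items,jez}, memory then strictly helps
against an adaptive adversary in that problem.

\section{Conclusion and Open Problems}

The ratio $e/(e-1)$ is not optimal in any of the three models. We have not
determined the optimal ratios. They lie in $[5/4,1089/784]$ for the oblivious
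adversary, in $[4/3,1.56]$ for the adaptive one, and in $[5/4,e/2]$ for
fractional schedules. In particular, we do not know whether $4/3$ is attainable
on general instances against an adaptive adversary.

We also could not attain $e/2$ with indivisible packets. One obstacle is the
tangent plane in Lemma~\ref{lem:product}. It yields the factor $(1-\mu)^a$,
where independent packets would give the larger factor $1-a\mu$. Finally, none
of our algorithms uses the values of the deadlines, and doing so may give
better bounds.

\begin{thebibliography}{99}

\bibitem{bendavid}
S.~Ben-David, A.~Borodin, R.~Karp, G.~Tardos, and A.~Wigderson.
On the power of randomization in on-line algorithms.
\emph{Algorithmica}, 11:2--14, 1994.

\bibitem{items}
M.~Bienkowski, M.~Chrobak, C.~D\"urr, M.~Hurand, A.~Je\.z, \L.~Je\.z, and
G.~Stachowiak. Collecting weighted items from a dynamic queue.
In \emph{Proc. 20th SODA}, pages 1126--1135, 2009.

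\bibitem{bcj}
M.~Bienkowski, M.~Chrobak, and \L.~Je\.z.
Randomized competitive algorithms for online buffer management in the adaptive
adversary model. \emph{Theoretical Computer Science}, 412, 2011.

\bibitem{chin}
F.~Y.~L. Chin, M.~Chrobak, S.~P.~Y. Fung, W.~Jawor, J.~Sgall, and T.~Tich\'y.
Online competitive algorithms for maximizing weighted throughput of unit jobs.
\emph{J. Discrete Algorithms}, 4(2):255--276, 2006.

\bibitem{chinfung}
F.~Y.~L. Chin and S.~P.~Y. Fung.
Online scheduling with partial job values: Does timesharing or randomization
help? \emph{Algorithmica}, 37(3):149--164, 2003.

\bibitem{gao}
R.~Gao, Z.~He, Z.~Huang, Z.~Nie, B.~Yuan, and Y.~Zhong.
Improved online correlated selection.
In \emph{Proc. 62nd FOCS}, 2021. arXiv:2106.04224.

\bibitem{genalti}
G.~Genalti, A.~Azize, and V.~Perchet.
Online packet scheduling with deadlines and learning.
In \emph{Proc. 43rd ICML}, 2026. arXiv:2606.00835.

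\bibitem{agreeable}
\L.~Je\.z.
A $4/3$-competitive randomized algorithm for online scheduling of packets with
agreeable deadlines. arXiv:0905.4068, 2009.

\bibitem{jez}
\L.~Je\.z.
One to rule them all: A general randomized algorithm for buffer management with
bounded delay. arXiv:1102.1273, 2011.

\bibitem{kesselman}
A.~Kesselman, Z.~Lotker, Y.~Mansour, B.~Patt-Shamir, B.~Schieber, and
M.~Sviridenko. Buffer overflow management in QoS switches.
\emph{SIAM J. Comput.}, 33(3):563--583, 2004.

\bibitem{li}
F.~Li, J.~Sethuraman, and C.~Stein.
An optimal online algorithm for packet scheduling with agreeable deadlines.
In \emph{Proc. 16th SODA}, pages 801--802, 2005.

\bibitem{vesely}
P.~Vesel\'y, M.~Chrobak, \L.~Je\.z, and J.~Sgall.
A $\phi$-competitive algorithm for scheduling packets with deadlines.
\emph{SIAM J. Comput.}, 51, 2022.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:key}}\label{app}

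Put $z=1-a$ and $k=(1-\mu)^a$, and let
\[
 Q=\varphi(a)\min\{\varphi(c),R/\varphi(m)\},\qquad
 \widehat Q=\varphi(a')\min\{\varphi(c'),R/\varphi(m)\}.
\]
After division by $ac$, the lemma reads
\[
 Q\le R\mu+\min\{(1-c\mu)k,\ 1-\mu\}\,\widehat Q .
\]
Since $\varphi$ decreases, $Q\le R$ and $Q\le\widehat Q$. This settles the case
$(1-c\mu)k\ge1-\mu$.

From now on assume the opposite. Then $\mu<1$, $c'=ck$, and
\[
 c>c_*:=\frac{1-(1-\mu)^z}{\mu}\ge z,
\]
where the last step is Bernoulli's inequality. For $x\in[c_*,1]$ define
\[
 P(x)=\varphi(a)\varphi(x),\qquad
 \widehat P(x)=\varphi\bigl(a(1-x\mu)\bigr)\,\varphi(xk).
\]
We have $Q\le P(c)$, and $m\ge a'$ gives $\widehat Q\ge\min\{\widehat P(c),R\}$.
So it suffices to prove
\begin{align}
 P(c)&\le R\mu+(1-c\mu)k\,R, \label{eq:A}\\
 P(c)&\le R\mu+(1-c\mu)k\,\widehat P(c). \label{eq:B}
\end{align}

\paragraph{Proof of~\eqref{eq:A}.}
By the AM--GM inequality, $P(c_*)\le\varphi(a)\varphi(1-a)\le R$. Let $L$ be
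the affine function with $L(c_*)=P(c_*)$ and $L(1)=R$. It is nondecreasing.
We prove the stronger statement
\begin{equation}\label{eq:L}
 R\mu+(1-x\mu)k\,L(x)-P(x)\ge0\qquad\text{for }x\in[c_*,1].
\end{equation}
The left side is concave in $x$, so we check the endpoints. At $c_*$ it equals
$\mu(R-P(c_*))\ge0$. At $1$ it equals $R(\mu+(1-\mu)^{1+a})-\varphi(a)$.
Its minimum over $\mu$ is
\[
 R-\varphi(a)-\frac{Ra}{(1+a)^{1+1/a}}
 =\frac1{784}\Bigl(25+280a-\frac{1089a}{(1+a)^{1+1/a}}\Bigr).
\]
The function $(1+a)^{1+1/a}=e\cdot\exp\int_0^1\ln(1+at)\,dt$ is concave in $a$,
being a multiple of a geometric mean of affine functions. Its values at $0$ and
$1$ are $e$ and $4$, so it is at least $2.7+1.3a$. Finally,
\[
 (25+280a)(2.7+1.3a)-1089a=364a^2-300.5a+67.5>0,
\]
as the discriminant is negative. This proves~\eqref{eq:L} and~\eqref{eq:A}.

\paragraph{Proof of~\eqref{eq:B} for $k\le1/2$.}
The function $\widehat P$ is the product of an increasing and a decreasing
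affine function, so it is concave. Also $\widehat P(c_*)\ge P(c_*)$. As
$a(1-\mu)\le k\le1/2$, we have $\widehat P(1)\ge\varphi(1/2)^2=R$. Thus
$\widehat P\ge L$ on $[c_*,1]$, and~\eqref{eq:L} applies.

\paragraph{Proof of~\eqref{eq:B} for $k>1/2$.}
Let $\delta=a-a'=ac\mu$. Multiplied by $ac$, inequality~\eqref{eq:B} says
\[
 f(a)f(c)-f(a-\delta)f(ck)\le R\delta .
\]
We use the notation
\begin{gather*}
 h=1-\kappa=\tfrac9{14},\qquad q=1-c,\qquad v=z+\delta\le1,\qquad u=v+q,\\
 N=2\kappa(h+\kappa u)=\frac{45+25u}{98},\qquad
 S=\frac{20.25-59u+45u^2}{196},\qquad
 \varepsilon=\frac{1-a\mu-k}{\mu}\ge0 .
\end{gather*}
Expanding the polynomials gives the identity
\[
 \frac{f(a)f(c)-f(a-\delta)f(c-\delta)}\delta
 =R-S-N\Bigl(\frac{z\delta+\delta^2}2+q\Bigl(z+\frac\delta2\Bigr)\Bigr).
\]
Moreover $ck=c-\delta-c\mu\varepsilon$, so
$f(c-\delta)-f(ck)=c\mu\varepsilon T$ with
\[
 T=h+\kappa(q+\delta)+\kappa(1-ck)
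  =h+2\kappa q+2\kappa\delta+\kappa c\mu\varepsilon .
\]
As $f(a-\delta)=a(1-c\mu)(1+\kappa v)$ and $1-c\mu=c(1-\mu)+q$, we have to show
\begin{equation}\label{eq:goal}
 \bigl(c(1-\mu)+q\bigr)\,\varepsilon\,(1+\kappa v)\,T
 \le S+N\Bigl(\frac{z\delta+\delta^2}2+q\Bigl(z+\frac\delta2\Bigr)\Bigr).
\end{equation}

We need two bounds on $\varepsilon$. First,
$k-(1-\mu)=k(1-(1-\mu)^z)\ge kz\mu$, whence
\begin{equation}\label{eq:e1}
 \varepsilon\le z(1-k)\le z/2 .
\end{equation}
Second, the binomial series gives
$\varepsilon=az\mu\sum_{i\ge0}\eta_i\mu^i$, where $\eta_0=1/2$ and
$\eta_{i+1}=\eta_i(i+2-a)/(i+3)$. The $\eta_i$ decrease, so
$(1-\mu)\sum_i\eta_i\mu^i\le\frac12-\frac{1+a}6\mu$. With $a\mu\ge\delta$ this
yields
\begin{equation}\label{eq:e2}
 c(1-\mu)\varepsilon\le\frac{z\delta}2\Bigl(1-\frac{\mu+\delta}3\Bigr).
\end{equation}

\emph{The first summand of~\eqref{eq:goal}.}
By~\eqref{eq:e1}, $c\mu\varepsilon\le z\mu/2\le(\mu-\delta)/2$. Using $T\ge h$,
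$\kappa/2\le h/3$ and $2\kappa-2h/3=2/7$, we get
\[
 \Bigl(1-\frac{\mu+\delta}3\Bigr)T\le T-\frac h3(\mu-\delta)-\frac{2h}3\delta
 \le h+\frac27\delta+2\kappa q .
\]
We multiply the three terms on the right by $1+\kappa v$. As $h\le2\kappa$,
$h(1-2\kappa)=9/49$ and $v\le\min\{1,u\}$,
\begin{gather*}
 (1+\kappa v)h\le N-2\kappa^2q+\frac9{49},\qquad
 (1+\kappa v)\frac27\delta\le\frac{19}{49}\delta,\\
 (1+\kappa v)\,2\kappa q\le2\kappa^2q+qN .
\end{gather*}
Together with~\eqref{eq:e2}, this gives
\begin{equation}\label{eq:first}
 c(1-\mu)\,\varepsilon(1+\kappa v)T
 \le\frac{z\delta}2\Bigl(N+qN+\frac{9+19\delta}{49}\Bigr).
\end{equation}

\emph{The second summand of~\eqref{eq:goal}.}
Let $H=h+\kappa(q+\delta)=1-\kappa(c-\delta)\le1$. Then $1-ck\le1-c/2\le H$, so
$T\le(1+\kappa)H$. Also
\[
 (1+\kappa v)H\le(1+\kappa\delta)(H+\kappa z)=(1+\kappa\delta)\frac N{2\kappa}.
\]
As $(1+\kappa)/(2\kappa)=1.9$, inequality~\eqref{eq:e1} gives
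$\varepsilon(1+\kappa v)T\le(0.95+0.34\delta)zN$.

We claim that $(0.34\delta-0.05)z\le a\delta/2$. We may assume that the left
side is positive. Since $z\le1-\delta$ and $a\ge\delta$, the claim then follows
from $0.84\delta^2-0.39\delta+0.05>0$, which holds as the discriminant is
negative. Hence
\begin{equation}\label{eq:second}
 q\,\varepsilon(1+\kappa v)T\le qN\Bigl(z+\frac{a\delta}2\Bigr).
\end{equation}

Add~\eqref{eq:first} and~\eqref{eq:second}, and use $a+z=1$. This
reduces~\eqref{eq:goal} to $z\delta(9+19\delta)/98\le S+N\delta^2/2$, that is,
to
\[
 18z\delta+38z\delta^2-(45+25u)\delta^2\le20.25-59u+45u^2 .
\]
We have $z\le u-\delta$ and $38z\le25u+13$. So the left side is at most
$18u\delta-50\delta^2\le1.62u^2$. Finally, $43.38u^2-59u+20.25>0$, because
$59^2=3481<3513.78=4\cdot43.38\cdot20.25$. This proves~\eqref{eq:B} and the
lemma. \qed

\end{document}
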